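\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ev}{\varepsilon}
\newcommand{\es}{\emptyset}

\title[Independence complexes of ternary hypergraphs]{The homotopy type of the independence complex of hypergraphs with no chordless cycles of length divisible by $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if every special cycle of length divisible by $3$ in a hypergraph has a chord, then its independence complex is contractible or homotopy equivalent to a sphere. Moreover, the complex has a decision tree with at most one evasive face. The hypothesis is also necessary for the conclusion to hold hereditarily.
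This strengthens both Kim's theorem on ternary graphs and Kim's bound on the total Betti number for hypergraphs with no Berge cycle of length divisible by $3$. The argument uses none of the earlier results on ternary graphs, so it also gives a short proof of the Kalai--Meshulam conjecture.
\end{abstract}

\maketitle

\section{Introduction}
A {\em hypergraph} $\cH$ on a finite set $V$ is a family of nonempty subsets of $V$, called {\em edges}. Singleton edges and nested edges are allowed.
A set is {\em independent} if it contains no edge, and the independent sets form the {\em independence complex} $I(\cH)$.
A {\em restriction} of $\cH$ to $S\subseteq V$ is a hypergraph $\cH'$ on $S$ with
\[
\{e\in\cH : e\subseteq S\}\ \subseteq\ \cH'\ \subseteq\ \{e\cap S : e\in\cH\}.
\]
Thus the restrictions lie between the two usual notions of a subhypergraph on $S$, the induced one and the trace.

A {\em special cycle} of length $\ell\ge3$ consists of distinct vertices $v_1,\dots,v_\ell$ and edges $e_1,\dots,e_\ell$ such that $e_i\cap S=\{v_i,v_{i+1}\}$ for all $i$ modulo $\ell$, where $S=\{v_1,\dots,v_\ell\}$.
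When $3$ divides $\ell$, the set $S$ splits into the {\em classes} $S_j=\{v_i : i\equiv j \pmod 3\}$, $j=1,2,3$.
A {\em chord} of such a cycle is an edge $e\subseteq S$ that misses at least one class and is not of the form $\{v_i,v_{i+1}\}$.
We call $\cH$ {\em ternary} if every special cycle of length divisible by $3$ has a chord.
A graph is ternary in this sense exactly when it has no induced cycle of length divisible by $3$. The independence complexes of its restrictions are those of its induced subgraphs.

Let $K$ be a simplicial complex on $V$. We write $\tilde\chi(K)$ for its reduced Euler characteristic and $\beta(K)=\sum_{i\ge-1}\dim\tilde H_i(K;\F_2)$ for its total Betti number over $\F_2$. The complex $\{\es\}$ is the sphere $S^{-1}$.
A {\em decision tree} for $K$ decides whether an unknown set $\sigma\subseteq V$ is a face by asking questions of the form ``is $v\in\sigma$?''. A face is {\em evasive} for the tree if all $|V|$ questions are asked about it. Let $\ev(K)$ be the least number of evasive faces of a decision tree for $K$.

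Our main result is the following.

\begin{theorem}\label{main}
For a hypergraph $\cH$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\cH$ is ternary.
\item $|\tilde\chi(I(\cH'))|\le1$ for every restriction $\cH'$ of $\cH$.
\item $\beta(I(\cH'))\le1$ for every restriction $\cH'$ of $\cH$.
\item $I(\cH')$ is contractible or homotopy equivalent to a sphere for every restriction $\cH'$ of $\cH$.
\item $\ev(I(\cH'))\le1$ for every restriction $\cH'$ of $\cH$.
\end{enumerate}
\end{theorem}

The necessity of (a) is quickly seen. A chordless special cycle of length $3k$ on $S$ gives a restriction $\cH'$ to $S$ that consists of the graph cycle $C_{3k}$ and possibly further edges, each meeting all three classes. Every such hypergraph satisfies
\begin{equation}\label{rainbow}
\beta(I(\cH'))\ge2 .
\end{equation}
Indeed, the edges inside $S\setminus S_j$ form a perfect matching, so $S\setminus S_j$ induces the boundary of a cross-polytope in $I(\cH')$. Let $z_j$ be the sum of the facets of this sphere. The sets $S_1$ and $S_2$ are maximal faces of $I(\cH')$, so they occur in no boundary. Since $z_1$ contains $S_2$ but not $S_1$, and $z_2$ contains $S_1$ but not $S_2$, the homology classes of $z_1$ and $z_2$ are linearly independent.

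The problem goes back to conjectures of Kalai and Meshulam~\cite{KM}. For a ternary graph $G$, Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} proved that $|\tilde\chi(I(G))|\le1$. Building on this, Zhang and Wu~\cite{ZW} bounded the rational total Betti number by $1$, and Kim~\cite{Kim22} proved Engstr\"om's conjecture~\cite{Eng} that $I(G)$ is contractible or homotopy equivalent to a sphere.
So for graphs, what is new in Theorem~\ref{main} is the proof, which relies on none of these results, and condition (e). A complex with $\ev=0$ is {\em nonevasive}, and hence collapsible~\cite{KSS}. More generally, a decision tree gives a discrete Morse matching whose critical faces are the evasive ones~\cite{For}.

For hypergraphs, the closest earlier result is also due to Kim~\cite[Theorem 1.3]{Kim26}: if $\cH$ has no Berge cycle of length divisible by $3$, then the rational total Betti number of $I(\cH)$ is at most $1$. (A Berge cycle only requires distinct vertices $v_i$ and distinct edges $e_i\supseteq\{v_i,v_{i+1}\}$.) That hypothesis fails for ternary graphs such as $K_{3,3}$. Theorem~\ref{main} excludes only the special cycles that have no chord, and it determines the homotopy type. It also covers the simplicial forests, whose homology was studied by Erey and Faridi~\cite{EF}; these are the hypergraphs with no special cycle~\cite{HHTZ}.

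The clause about classes in the definition of a chord cannot be dropped. Add the edge $\{0,4,8\}$ to the cycle on $\mathbb{Z}/12$. The special cycles of the resulting hypergraph have lengths $5$ and $12$, and the long one contains the new edge, but $\beta\ge2$ by \eqref{rainbow}. In particular, it is not enough to exclude the induced Berge cycles, as defined in \cite{Kim26}, of length divisible by $3$.

The implication from (c) to (e) holds in a wider setting. For disjoint $X,Y\subseteq V$, the complex
\[
K(X|Y)=\{\sigma\subseteq V\setminus(X\cup Y) : \sigma\cup X\in K\}
\]
is a {\em minor} of $K$, and it is {\em proper} if $X\cup Y\neq\es$. It is void (has no faces) if $X\notin K$. Following Faridi and Holleben~\cite{FH}, call $K$ {\em $\F$-spherical} if each of its minors has total Betti number at most $1$ over the field $\F$.

\begin{theorem}\label{spherical}
If $K$ is $\F_2$-spherical, then $\ev(K)=\beta(K)$. In particular, every non-void minor of $K$ is contractible or homotopy equivalent to a sphere, and $K$ is spherical over every field.
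\end{theorem}

Theorem~\ref{spherical} fails over every field $\F$ of characteristic other than $2$. The six-vertex triangulation of $\mathbb{RP}^2$ is $\F$-acyclic, and it is neither contractible nor homotopy equivalent to a sphere. Its vertex links are copies of $I(C_5)$. Its vertex deletions are copies of the M\"obius band with triangles $\{i,i+1,i+2\}$, $i\in\mathbb{Z}/5$. In this band, the link of $0$ is the independence complex of a path, and the deletion of $0$ is $I(\{\{1,2,4\},\{1,3,4\}\})$. By Theorem~\ref{main}, the triangulation is therefore $\F$-spherical.

One may ask for a version of Theorem~\ref{main} that tests only the minors of $I(\cH)$, rather than all restrictions. Call a complex an {\em excluded minor} if it is not $\F_2$-spherical but all its proper minors are. Among independence complexes of graphs, the excluded minors are the complexes $I(C_{3k})$. In general they are at least as complicated as the spherical complexes themselves, a phenomenon known for real-representable matroids~\cite{MNW}.

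\begin{theorem}\label{universal}
Every $\F_2$-spherical complex is a minor of an excluded minor.
\end{theorem}

Finally, Theorem~\ref{main} gives a bound for all hypergraphs. For graphs, the corresponding bound on $|\tilde\chi|$ is due to Cutler, Kahl and Zielonka~\cite{CKZ}. Disjoint triangles attain it.

\begin{corollary}\label{transversal}
If a set $T$ of vertices meets $\{v_1,\dots,v_\ell\}$ for every chordless special cycle of length divisible by $3$ in $\cH$, then $\beta(I(\cH))\le\ev(I(\cH))\le2^{|T|}$.
\end{corollary}

\medskip

The paper is organized as follows. Section~\ref{sec:prelim} collects the homological tools. Theorem~\ref{spherical} is proved in Section~\ref{sec:spherical}, and Theorem~\ref{main} and Corollary~\ref{transversal} in Section~\ref{sec:main}. Appendix~\ref{sec:appendix} contains the proof of Theorem~\ref{universal}.

\section{Preliminaries}\label{sec:prelim}
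From now on, homology is taken over $\F_2$. We write $v$ for $\{v\}$ when no confusion can arise. An element of the ground set of a complex need not be a face, and the void complex is acyclic.

Three facts about restrictions will be used repeatedly.
\begin{enumerate}[(R1)]
\item A restriction of a restriction of $\cH$ is a restriction of $\cH$.
\item If $X$ is independent, then $I(\cH)(X|Y)$ is the independence complex of $\{e\setminus X : e\in\cH,\ e\cap Y=\es\}$, which is a restriction of $\cH$ to $V\setminus(X\cup Y)$.
\item If a restriction $\cH'$ of $\cH$ has a chordless special cycle of length divisible by $3$, then $\cH$ has one with the same vertices.
\end{enumerate}
The first two follow from the definitions. For (R3), extend each edge of the cycle to an edge of $\cH$ with that trace. The cycle remains special, and any chord in $\cH$ would also be an edge of $\cH'$.

\subsection{Exact sequences}
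A family $\cA$ of sets is {\em convex} if $\rho\subseteq\sigma\subseteq\tau$ and $\rho,\tau\in\cA$ imply $\sigma\in\cA$. Such a family is the basis of a chain complex $C(\cA)$ over $\F_2$, in which $\sigma$ has degree $|\sigma|$ and $\partial\sigma$ is the sum of those sets $\sigma\setminus v$, $v\in\sigma$, that lie in $\cA$. We denote its homology by $H_*(\cA)$. Note the shift: $H_i(K)=\tilde H_{i-1}(K;\F_2)$ for a simplicial complex $K$.

A {\em labelling} of $K$ is an order-preserving map $\lambda:K\to2^A$, where $A$ is a finite set. For disjoint $X,Y\subseteq A$, the family
\[
[X|Y]=\{\sigma\in K : X\subseteq\lambda(\sigma),\ Y\cap\lambda(\sigma)=\es\}
\]
is convex. Put
\[
H_i(X|Y)=H_i([X|Y]),\qquad p(X|Y)=\sum_i\dim H_i(X|Y)\,t^i,
\]
and call $(X|Y)$ {\em thin} if $p(X|Y)$ is $0$ or a power of $t$.
Unless stated otherwise, we use the {\em standard} labelling, with $A=V$ and $\lambda(\sigma)=\sigma$. Then $C([X|Y])$ is the chain complex of the minor $K(X|Y)$, shifted by $|X|$.

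For $a\in A\setminus(X\cup Y)$, the chain complex of $[X|Y\cup a]$ is a subcomplex of that of $[X|Y]$, and the quotient is that of $[X\cup a|Y]$. This gives the exact sequence
\begin{equation}\label{les}
\cdots\to H_i(X|Y\cup a)\to H_i(X|Y)\to H_i(X\cup a|Y)\xrightarrow{\ \delta_i\ }H_{i-1}(X|Y\cup a)\to\cdots,
\end{equation}
and hence
\begin{equation}\label{count}
p(X|Y\cup a)+p(X\cup a|Y)=p(X|Y)+(1+t)\sum_i\operatorname{rank}(\delta_{i+1})\,t^i .
\end{equation}

The first lemma is a homological form of \cite[Lemma 3.2]{Kim22}; see also \cite{ZW,FH}.

\begin{lemma}\label{triple}
Suppose that $(X|Y)$, $(X|Y\cup a)$ and $(X\cup a|Y)$ are thin.
\begin{enumerate}[(i)]
\item If $p(X|Y)\neq0$, then $p(X|Y)=p(X|Y\cup a)+p(X\cup a|Y)$. Exactly one summand is nonzero, and the map in \eqref{les} between its homology and $H_*(X|Y)$ is an isomorphism.
\item If $p(X|Y)=0$, then every $\delta_i$ is an isomorphism, and $p(X\cup a|Y)=t\,p(X|Y\cup a)$.
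\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), setting $t=1$ in \eqref{count} shows that every $\delta_i$ vanishes. Both statements now follow from \eqref{les}.
\end{proof}

For the standard labelling, the inequality in the next lemma is contained in the main theorem of \cite{FH}. We need arbitrary labellings and the case of equality.

\begin{lemma}\label{monotone}
Let $\lambda:K\to2^A$ be a labelling for which all pairs are thin, and let $X,Y,Z\subseteq A$ be pairwise disjoint. If $p(X|Y)=t^k$ and $p(X|Y\cup Z)=t^j$, then $j\le k$. If $j=k$, then the inclusion induces an isomorphism $H_*(X|Y\cup Z)\to H_*(X|Y)$.
\end{lemma}
\begin{proof}
We use induction on $|Z|$, the case $Z=\es$ being trivial. Take $a\in Z$ and put $Z'=Z\setminus a$.

If $p(X|Y\cup Z')\neq0$, then $H_*(X|Y\cup Z)\to H_*(X|Y\cup Z')$ is an isomorphism by Lemma~\ref{triple}(i), and we apply the induction hypothesis to $X,Y,Z'$.
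If $p(X|Y\cup a)\ne0$, then $H_*(X|Y\cup a)\to H_*(X|Y)$ is an isomorphism, and we apply it to $X,Y\cup a,Z'$.

Otherwise both polynomials vanish. Then Lemma~\ref{triple} gives $p(X\cup a|Y\cup Z')=t^{j+1}$ and $p(X\cup a|Y)=t^k$. The induction hypothesis for $X\cup a,Y,Z'$ yields $j+1\le k$.
\end{proof}

\subsection{Pure sets}
In this subsection, $K$ is a complex on $V\ne\es$ whose proper minors all have $\beta\le1$, and $r,s$ are integers such that
\[
p(\es|v)=t^r\quad\text{and}\quad p(v|\es)=t^s\qquad\text{for all }v\in V.
\]
Call a nonempty set $B\subseteq V$ {\em pure} if $p(\es|B)=t^r$, $p(B|\es)=t^s$, and $p(X|B\setminus X)=0$ whenever $\es\ne X\subsetneq B$. Singletons are pure. A pure set is a face of $K$, since $[B|\es]$ is nonempty.

The following lemma extends an induction of Zhang and Wu~\cite{ZW}, which also appears in the appendix of \cite{Kim22}.

\begin{lemma}\label{pure}
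Let $B\subseteq V$ be inclusion-minimal among the nonempty sets that are not pure. Then $|B|=s-r+2$ and $p(\es|B)=p(B|\es)=0$, and
\[
p(X|B\setminus X)=t^{r+|X|-1}\qquad\text{whenever }\es\ne X\subsetneq B.
\]
\end{lemma}
\begin{proof}
For each $v\in B$, the set $B\setminus v$ is nonempty and pure. By Lemma~\ref{triple}(i),
\begin{equation}\label{ends}
p(\es|B)+p(v|B\setminus v)=t^r,\qquad p(B\setminus v|v)+p(B|\es)=t^s .
\end{equation}
So $q=p(v|B\setminus v)$ does not depend on $v$, and $q\in\{0,t^r\}$.

Let $X\subsetneq B$ with $|X|\ge2$, and let $v\in X$. Since $B\setminus v$ is pure, $p(X\setminus v|B\setminus X)=0$. By Lemma~\ref{triple}(ii),
\[
p(X|B\setminus X)=t\,p(X\setminus v|(B\setminus X)\cup v).
\]
By induction on $|X|$, we obtain $p(X|B\setminus X)=t^{|X|-1}q$ whenever $\es\neq X\subsetneq B$.

If $q=0$, then \eqref{ends} shows that $B$ is pure. Hence $q=t^r$ and $p(B\setminus v|v)=t^{r+|B|-2}$. Now \eqref{ends} gives $p(\es|B)=p(B|\es)=0$ and $r+|B|-2=s$.
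\end{proof}

\subsection{Evasiveness and homotopy type}
If $K$ is void, or if $K=2^V$ with $V\neq\es$, then $\ev(K)=0$. If $V=\es$ and $K=\{\es\}$, then $\ev(K)=1$. In all other cases, considering the first question of a decision tree gives
\begin{equation}\label{tree}
\ev(K)=\min_{v\in V}\bigl(\ev(K(\es|v))+\ev(K(v|\es))\bigr).
\end{equation}
The next lemma is a special case of Forman's results~\cite{For}.

\begin{lemma}\label{homotopy}
Every complex $K$ satisfies $\beta(K)\le\ev(K)$. If $K$ is non-void, then it is contractible when $\ev(K)=0$, and homotopy equivalent to a sphere when $\ev(K)=1$.
\end{lemma}
\begin{proof}
We use induction on $|V|$. The statements are clear in the cases not covered by \eqref{tree}. Otherwise, let $v$ attain the minimum, and put $D=K(\es|v)$ and $L=K(v|\es)$. By \eqref{count}, $\beta(K)\le\beta(D)+\beta(L)\le\ev(K)$.

Suppose $\ev(K)\le1$. The complex $K$ is the union of the non-void complex $D$ and a cone over $L\subseteq D$. If $\ev(L)=0$, then $L$ is void or contractible, so $K\simeq D$, and $\ev(D)=\ev(K)$. If $\ev(L)=1$, then $L$ is a homotopy sphere and $D$ is contractible, so $K\simeq\Sigma L$ is a homotopy sphere.
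\end{proof}

\section{Proof of Theorem~\ref{spherical}}\label{sec:spherical}
We need one lemma. Its first half follows the last step of Kim's proof in \cite{Kim22}. Its second half deals with a configuration that does not arise for graphs, and this is where the characteristic matters.

\begin{lemma}\label{goodvertex}
Let $K$ be an acyclic $\F_2$-spherical complex on $V$, where $|V|\ge2$. Then there is $v\in V$ such that both $K(\es|v)$ and $K(v|\es)$ are acyclic.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{triple}(ii), for each $v$ there is $k_v$ with $p(\es|v)=t^{k_v}$ and $p(v|\es)=t^{k_v+1}$. For $u\neq v$, Lemma~\ref{triple}(i) gives
\begin{align*}
t^{k_u}&=p(\es|u,v)+p(v|u), & t^{k_u+1}&=p(u|v)+p(u,v|\es),\\
t^{k_v}&=p(\es|u,v)+p(u|v), & t^{k_v+1}&=p(v|u)+p(u,v|\es).
\end{align*}
Subtracting the second row from the first and adding the two results, we get $(1+t)(t^{k_u}-t^{k_v})=0$. Thus all $k_v$ have a common value $k$, and Lemma~\ref{pure} applies with $r=k$ and $s=k+1$.

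If $V$ were pure, then $K=2^V$, and $K(\es|v)$ would be acyclic. So there is a minimal non-pure set $B$, and $|B|=3$. Let $\cA_i=\{\sigma\in K : |\sigma\cap B|=i\}$. By Lemma~\ref{pure}, $\cA_0$ and $\cA_3$ are acyclic. Since $K$ is acyclic, so is $\cA_1\cup\cA_2$, and therefore the connecting map
\[
\delta:H_{k+1}(\cA_2)\to H_k(\cA_1)
\]
is an isomorphism.

The chain complex $C(\cA_i)$ is the direct sum of the chain complexes $C([X|B\setminus X])$ over all $X\subseteq B$ with $|X|=i$. By Lemma~\ref{pure}, $\delta$ is thus a $3\times3$ matrix over $\F_2$, with columns indexed by the pairs in $B$ and rows by the elements of $B$.
Write $B=\{x,y,z\}$ and consider the column of $\{x,y\}$. Its entry in row $z$ is $0$, because taking boundaries does not add vertices. Its entry in row $x$ is the connecting map of \eqref{les} for the pair $(x|z)$ and $a=y$. Since $\{x,z\}$ is pure, $p(x|z)=0$, so this entry is $1$. The same holds in row $y$.
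Hence every column has exactly two ones. The rows then sum to zero, and $\delta$ is singular, a contradiction.
\end{proof}

We now show $\ev(K)\le\beta(K)$ for every $\F_2$-spherical complex $K$, by induction on $|V|$. This is immediate for $|V|\le1$. For $|V|\ge2$, there is $v\in V$ with
\[
\beta(K)=\beta(K(\es|v))+\beta(K(v|\es)).
\]
Indeed, if $\beta(K)=1$, then every $v$ has this property by Lemma~\ref{triple}(i), and if $\beta(K)=0$, we use Lemma~\ref{goodvertex}. Minors of $K$ are $\F_2$-spherical, so \eqref{tree} and the induction hypothesis give $\ev(K)\le\beta(K)$. The remaining assertions of Theorem~\ref{spherical} follow from Lemma~\ref{homotopy}. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}
The main work is to describe the minimal hypergraphs that violate (c).

\begin{theorem}\label{critical}
Let $\cH$ be a hypergraph on $V$ such that $\beta(I(\cH))\ge2$, while $\beta(I(\cH'))\le1$ for every restriction $\cH'$ of $\cH$ to a proper subset of $V$. Then $|\tilde\chi(I(\cH))|=2$, and $\cH$ is not ternary.
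\end{theorem}

Fix such a hypergraph and put $K=I(\cH)$. Clearly $V\ne\es$. By (R2), all proper minors of $K$ have $\beta\le1$. So for each $v\in V$, equation \eqref{count} forces
\begin{equation}\label{split}
p(\es|v)=t^{r_v},\qquad p(v|\es)=t^{s_v},\qquad p(\es|\es)=t^{r_v}+t^{s_v}
\end{equation}
for some integers $r_v,s_v$, and all connecting maps in \eqref{les} for $X=Y=\es$ and $a=v$ vanish.

We prove two lemmas. The first places the homology of $K$ in a single degree, and it is the only step that uses restrictions other than those in (R2). The second turns this homology into a colouring of $V$.

\begin{lemma}\label{onedegree}
There is an integer $k$ such that $r_v=s_v=k$ for all $v\in V$.
\end{lemma}
\begin{proof}
We first show that $s_v\le r_v$ for every $v$. Let $D=K(\es|v)$ and $L=K(v|\es)$. The homology of $D$ lies in degree $r_v$, and that of $L$ in degree $s_v-1$. As $L$ is not void, $\{v\}$ is not an edge.
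Let $A$ be the set of edges containing $v$, and label $D$ by
\[
\lambda(\sigma)=\{e\in A : e\setminus v\subseteq\sigma\}.
\]
For this labelling, $[\es|\es]=D$ and $[\es|A]=L$. Given disjoint $X,Y\subseteq A$, put
\[
\cH_Y=\{e\in\cH : v\notin e\}\cup\{e\setminus v : e\in Y\},\qquad Z=\bigcup_{e\in X}(e\setminus v).
\]
Then $\cH_Y$ is a restriction of $\cH$ to $V\setminus v$, and $[X|Y]=\{\sigma\in I(\cH_Y) : Z\subseteq\sigma\}$. Up to a shift, this family has the homology of the minor $I(\cH_Y)(Z|\es)$. By (R1) and (R2), all pairs $(X|Y)$ are therefore thin.

Lemma~\ref{monotone} now gives $s_v-1\le r_v$, with equality only if the inclusion $L\subseteq D$ induces an isomorphism in homology. But the map induced by this inclusion is, up to a shift, the connecting map of \eqref{les} for the standard labelling of $K$ with $X=Y=\es$ and $a=v$. That map is zero. Hence $s_v\le r_v$.

We return to the standard labelling. By \eqref{split}, $r_v$ is the larger and $s_v$ the smaller exponent in $p(\es|\es)$. So $r_v=r$ and $s_v=s$ do not depend on $v$. The set $V$ is not pure, since otherwise $K=2^V$ would be acyclic. A minimal non-pure set has at least two elements, and its size is $s-r+2$ by Lemma~\ref{pure}. Thus $s\ge r$, and so $s=r$.
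\end{proof}

In particular, $p(\es|\es)=2t^k$ and $|\tilde\chi(K)|=2$.

Classes of vertices similar to those in the next lemma are defined through Euler characteristics in \cite[Section 4]{CSSS}. Here they are indexed by the three lines of $H_k(K)\cong\F_2^2$.

\begin{lemma}\label{colouring}
There is a partition of $V$ into independent sets $V_1,V_2,V_3$ such that, for all $j$ modulo $3$, every vertex of $V_j$ lies in an edge that is contained in $V_j\cup V_{j+1}$ and meets $V_{j+1}$.
\end{lemma}
\begin{proof}
For $v\in V$, the sequence
\[
0\to H_k(\es|v)\to H_k(K)\to H_k(v|\es)\to0
\]
is exact. Let $\Lambda_v\subseteq H_k(K)$ be the image of $H_k(\es|v)$, which is a line. Partition $V$ into three possibly empty sets $V_1,V_2,V_3$ according to the value of $\Lambda_v$.

We claim that each nonempty $V_j$ is pure. Otherwise it contains a minimal non-pure set. By Lemma~\ref{pure} with $r=s=k$, this set is a pair $\{u,v\}$ with $p(u|v)=t^k$. The two compositions
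\[
H_k(\es|v)\to H_k(K)\to H_k(u|\es)\qquad\text{and}\qquad H_k(\es|v)\to H_k(u|v)\to H_k(u|\es)
\]
agree, since both are induced by the chain map that fixes the faces containing $u$ and sends the others to $0$. The second is an isomorphism by Lemma~\ref{triple}(i). The first is zero, because $\Lambda_v=\Lambda_u$ is the kernel of $H_k(K)\to H_k(u|\es)$. This contradiction proves the claim.

It follows that each $V_j$ is independent and that $K(\es|V_j)$ is not acyclic. Both statements are also true if $V_j=\es$.
Let $v\in V_j$. The complex $K(\es|V_{j+2})$ is not a cone with apex $v$, so $v$ lies in an edge contained in $V_j\cup V_{j+1}$. This edge meets $V_{j+1}$, since $V_j$ is independent.
\end{proof}

We can now finish the proof of Theorem~\ref{critical} by adapting a well-known argument for $3$-coloured graphs; see \cite[Section 2]{CSSS}.
Define a digraph on $V$ with an arc from $u\in V_j$ to $w\in V_{j+1}$ whenever some edge contained in $V_j\cup V_{j+1}$ contains both $u$ and $w$. By Lemma~\ref{colouring}, every vertex has an out-neighbour. Let $v_1,\dots,v_\ell$ be a shortest directed cycle, with vertex set $S$. Then $3$ divides $\ell$, and the classes of $S$ are the sets $S\cap V_j$. The only arcs inside $S$ are those from $v_i$ to $v_{i+1}$, as any other would close a shorter directed cycle.

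Suppose that an edge $e\subseteq V_j\cup V_{j+1}$ meets both $S\cap V_j$ and $S\cap V_{j+1}$. There is an arc from every vertex of $e\cap S\cap V_j$ to every vertex of $e\cap S\cap V_{j+1}$. Hence
\begin{equation}\label{trace}
e\cap S=\{v_i,v_{i+1}\}\quad\text{for some }i.
\end{equation}
Applied to edges that give rise to the arcs of the cycle, \eqref{trace} shows that $v_1,\dots,v_\ell$ are the vertices of a special cycle.
Next, let $e\subseteq S$ be an edge that misses a class. It meets both other classes, because each $V_j$ is independent. So \eqref{trace} applies and gives $e=\{v_i,v_{i+1}\}$. The cycle therefore has no chord, and Theorem~\ref{critical} is proved.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{homotopy}, (e) implies (d). Clearly (d) implies (c), and (c) implies (b). By \eqref{rainbow}, (c) implies (a).
If (c) holds, then $I(\cH')$ is $\F_2$-spherical for every restriction $\cH'$, by (R1) and (R2). So (c) implies (e) by Theorem~\ref{spherical}.

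Finally, suppose that (c) fails. Choose a restriction $\cH'$ with $\beta(I(\cH'))\ge2$ on as few vertices as possible. By (R1), Theorem~\ref{critical} applies to $\cH'$. Thus (b) fails, and (a) fails by (R3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{transversal}]
Let $K=I(\cH)$. By (R2) and (R3), each minor $K(X|T\setminus X)$ with $X\subseteq T$ is void or is the independence complex of a ternary hypergraph. Asking about the vertices of $T$ first, we obtain
\[
\ev(K)\le\sum_{X\subseteq T}\ev(K(X|T\setminus X))\le2^{|T|}
\]
from Theorem~\ref{main}. The inequality $\beta(K)\le\ev(K)$ is part of Lemma~\ref{homotopy}.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{universal}}\label{sec:appendix}
Let $M$ be an $\F_2$-spherical complex on a set $W$ of size $n$. Let $C$ be the graph cycle on $V=\mathbb{Z}/(6n+12)$. Identify $W$ with $\{6i-3 : 1\le i\le n\}$, and put
\[
R=\{6i : 0\le i\le n\}\cup\{6n+4,\,6n+8\}.
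\]
Call the vertices of $R\cup W$ {\em marked}. They cut $C$ into {\em segments} of length $3$ or $4$, each with an end in $R$. A segment with an end in $W$ has length $3$, and consecutive vertices of $R$ are joined by subpaths of length $4$ or $6$.

Let $\cH$ consist of the edges of $C$ and the sets $R\cup\mu$, where $\mu\subseteq W$ and $\mu\notin M$. Put $K=I(\cH)$. Since $R$ meets all residue classes modulo $3$, we have $\beta(K)\ge2$ by \eqref{rainbow}. Also $M=K(R|V\setminus(R\cup W))$ is a minor of $K$. It remains to prove that every proper minor of $K$ has $\beta\le1$.

Suppose otherwise. Choose a minor $N=K(X|Y)$ with $\beta(N)\ge2$ and with $X\cup Y\ne\es$ as large as possible, and let $U=V\setminus(X\cup Y)$. By \eqref{count} and maximality,
\begin{equation}\label{nonacyclic}
N(\es|u)\text{ and }N(u|\es)\text{ are not acyclic, for every }u\in U.
\end{equation}
In particular, no vertex of $U$ is adjacent in $C$ to a vertex of $X$. The subgraph $P$ of $C$ induced by $U$ is a forest, so $\beta(I(P))\le1$ by Theorem~\ref{main}. If $R$ met $Y$, we would have $N=I(P)$. Hence $R\cap Y=\es$.
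Put $R'=R\cap U$, $W'=W\cap U$ and $M'=M(X\cap W|Y\cap W)$. Then
\[
N=\{\sigma\in I(P) : R'\not\subseteq\sigma\ \text{ or }\ \sigma\cap W\in M'\}.
\]

Every unmarked vertex $z\in U$ has degree $2$ in $P$. Indeed, if $z$ is isolated, then $N$ is a cone with apex $z$. If $z$ has a unique neighbour $y$, then $N(\es|y)$ is such a cone, contrary to \eqref{nonacyclic}. Thus $P$ is a union of whole segments and isolated marked vertices.

If $R'=\es$, then $P$ contains no segment, and $N=M'$ has $\beta\le1$. So there is $x\in R'$. By \eqref{nonacyclic}, $N(\es|x)=I(P-x)$ is not a cone, so no vertex of $W'$ is isolated in $P$. Hence each $w\in W'$ is the first vertex of a segment $w,b_w,a_w,x_w$ of $P$ with $x_w\in R'$. Moreover $W'\notin M'$, since otherwise $N=I(P)$.

Let $N_0=\{\sigma\in I(P) : R'\not\subseteq\sigma\}$, a subcomplex of $N$. The family $N\setminus N_0$ is the disjoint union of the convex families
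\[
\cA_\mu=\{\sigma\in I(P) : R'\subseteq\sigma,\ \sigma\cap W=\mu\},\qquad \mu\in M'.
\]
Given $\mu\in M'$, choose $w\in W'\setminus\mu$. No member of $\cA_\mu$ contains $w$ or $a_w$. So $\cA_\mu$ is closed under adding and removing $b_w$, and is therefore acyclic. Filtering $N\setminus N_0$ by $|\mu|$, we see that it is acyclic as well. Thus $\beta(N)=\beta(N_0)$.

Now $N_0$ is the independence complex of the hypergraph obtained from $P$ by adding the edge $R'$. A special cycle of this hypergraph consists of the edge $R'$ and a path of $P$ that joins two vertices of $R'$ and has no inner vertex in $R$. Its length is therefore $5$ or $7$. By Theorem~\ref{main}, $\beta(N_0)\le1$, which contradicts the choice of $N$. \qed

\begin{thebibliography}{99}

\bibitem{CSSS}
M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl.
\newblock Proof of the Kalai--Meshulam conjecture.
\newblock {\em Israel J. Math.}, 238:639--661, 2020.

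\bibitem{CKZ}
J. Cutler, N. Kahl and P. Zielonka.
\newblock A note on the alternating number of independent sets in a graph.
\newblock {\em arXiv:2409.14576}, 2024.

\bibitem{Eng}
A. Engstr\"om.
\newblock On the topological Kalai--Meshulam conjecture.
\newblock {\em arXiv:2009.11077}, 2020.

\bibitem{EF}
N. Erey and S. Faridi.
\newblock Multigraded Betti numbers of simplicial forests.
\newblock {\em J. Pure Appl. Algebra}, 218:1800--1805, 2014.

\bibitem{FH}
S. Faridi and T. Holleben.
\newblock Spherical complexes.
\newblock {\em arXiv:2311.07727}, 2023.

\bibitem{For}
R. Forman.
\newblock Morse theory and evasiveness.
\newblock {\em Combinatorica}, 20:489--504, 2000.

\bibitem{HHTZ}
J. Herzog, T. Hibi, N. V. Trung and X. Zheng.
\newblock Standard graded vertex cover algebras, cycles and leaves.
\newblock {\em Trans. Amer. Math. Soc.}, 360:6231--6249, 2008.

\bibitem{KSS}
J. Kahn, M. Saks and D. Sturtevant.
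\newblock A topological approach to evasiveness.
\newblock {\em Combinatorica}, 4:297--306, 1984.

\bibitem{KM}
G. Kalai.
\newblock When do a few colors suffice?
\newblock \url{https://gilkalai.wordpress.com/2014/12/19/when-a-few-colors-suffice}.

\bibitem{Kim22}
J. Kim.
\newblock The homotopy type of the independence complex of graphs with no induced cycles of length divisible by $3$.
\newblock {\em European J. Combin.}, 104:103534, 2022.

\bibitem{Kim26}
J. Kim.
\newblock Topology of independence complexes and cycle structure of hypergraphs.
\newblock {\em Combinatorica}, 46, 2026. {\em arXiv:2408.14321}.

\bibitem{MNW}
D. Mayhew, M. Newman and G. Whittle.
\newblock On excluded minors for real-representability.
\newblock {\em J. Combin. Theory Ser. B}, 99:685--689, 2009.

\bibitem{ZW}
W. Zhang and H. Wu.
\newblock The Betti number of the independence complex of ternary graphs.
\newblock {\em arXiv:2011.10939}, 2020.

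\end{thebibliography}
\end{document}
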